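\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Mirr}{\mathcal{M}^{\mathrm{irr}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob}

\title{Counting nodal curves of large genus over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stable cohomology of the moduli space of irreducible stable curves of genus $g$ predicts that it has about $q^{3g-3}$ points over $\F_q$. We prove that, for every fixed $q$, the true number is $g^{\Theta(g)}$. For stable curves whose components have genus at most $g^{1/2-\epsilon}$, we prove an asymptotic formula, a law of large numbers for the number of rational points, and a Poisson law for the geometric genus. The same laws hold for all stable curves under a very weak form of the heuristic of Achter, Erman, Kedlaya, Wood, and Zureick-Brown, who asked what such a heuristic predicts in this case. The growth rate of the number of smooth curves remains open.
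\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $g\geq 2$, let $I_g(q)$ count the irreducible nodal projective curves of arithmetic genus $g$ over $\overline\F_q$, up to isomorphism, that have a model over $\F_q$. Let $N_g(q)$ count those that are smooth. For instance, $N_2(q)=q^3$ and $I_2(q)=q^3+q^2+q-1$.

Much is known about such counts as functions of $q$. Canning, Larson, Payne, and Willwacher proved that $N_g$ is a polynomial exactly for $g\leq 8$ \cite{CLPW}. Payne and Willwacher completed the classification with marked points \cite{PW}, and most of the polynomials have now been computed \cite{BCPS}. Far less is known when $q$ is fixed and $g$ grows. De Jong and Katz proved $N_g(q)\leq g^{O(g)}$ \cite{dJK}, whereas the expected order of magnitude is $q^{3g}$. We show that, once nodes are allowed, it is the bound of de Jong and Katz that gives the right order of growth.

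\begin{thm}\label{thm:irr}
There is an absolute constant $c>0$ such that, for every prime power $q$ and all sufficiently large $g$,
\[
g^{cg}\leq I_g(q)\leq g^{(2+o(1))g}.
\]
\end{thm}

\subsection{The stable cohomology heuristic}
Achter, Erman, Kedlaya, Wood, and Zureick-Brown proposed that, for fixed $q$ and $n$, the non-tautological cohomology of $\M_{g,n}$ contributes negligibly to the trace formula as $g\to\infty$ \cite[Heuristic~2]{AEKWZ}. This implies
\begin{equation}\label{eq:heur}
N_g(q)\sim q^{3g-3}\prod_{m\geq 1}(1-q^{-m})^{-1},
\end{equation}
and it implies that the number of rational points on a random smooth curve has a Poisson limit. They proved the corresponding statements when $q$ exceeds a fixed power of $g$. See \cite{Shah} for a recent application of the same reasoning.

The heuristic rests on the facts that the cohomology stabilizes, that the stable classes are tautological, and that the resulting series converges. All of this is equally true of the open substack $\Mirr_g\subset\Mb_g$ of geometrically irreducible curves, whose point count is $I_g(q)$. Put
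\[
\Pi(x)=\sum_{m\geq0}a_mx^m:=\prod_{m\geq1}(1-x^m)^{-1-\lceil m/2\rceil}.
\]

\begin{thm}\label{thm:stable}
Let $i\leq(2g-2)/3$. If $i$ is odd then $H^i(\Mirr_g)=0$. If $i=2m$ then $H^i(\Mirr_g)$ is spanned by tautological classes and has dimension $a_m$. For large $g$ and all $q\geq g^{25}$,
\[
I_g(q)=q^{3g-3}\big(\Pi(q^{-1})+O(q^{-g/6})\big).
\]
\end{thm}

By Theorem~\ref{thm:irr}, the analogue of \eqref{eq:heur} for $\Mirr_g$ is false over every finite field. The next theorem measures the failure. It shows that a lower bound on $q$ by a power of $g$ is necessary in Theorem~\ref{thm:stable}, that $o(g)$ nodes are enough to break the heuristic, and that it also breaks on some finite \'etale covers of $\M_g$. For a prime $\ell\nmid q$, let $\M_g(\ell,k)$ parametrize smooth curves with $k$ linearly independent $\ell$-torsion points on the Jacobian that are pairwise orthogonal for the Weil pairing.

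\begin{thm}\label{thm:failure}
Let $\epsilon>0$.
\begin{enumerate}
\item There is $\eta>0$ such that, for large $g$, we have $I_g(q)\geq g^{\eta g}q^{3g}$ for all $q\leq g^{1/3-\epsilon}$, and for all $q\leq g^{1/2-\epsilon}$ that are squares of primes.
\item Fix $q$. For large $g$, the curves with exactly $\lceil(3+\epsilon)g\log q/\log g\rceil$ nodes contribute at least $q^{(3+\epsilon)g}$ to $I_g(q)$.
\item Fix $q$ and $\ell$. There is $k$ such that $\#\M_g(\ell,k)(\F_q)\geq q^{4g}$ for all large $g$.
\end{enumerate}
\end{thm}

\noindent For $g\geq k$, the cover in (3) is geometrically connected. By a theorem of Putman \cite{Putman}, it has the same rational cohomology as $\M_g$ in each fixed degree once $g$ is large.

\subsection{Random stable curves}
The authors of \cite[Section~1]{AEKWZ} ask what a heuristic like theirs suggests for the average number of points on a stable curve of large genus. Their method gives no answer, because the Betti numbers of $\Mb_g$ do not stabilize. We answer by counting directly.

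Let $t=t(q)$ be the unique positive root of
\begin{equation}\label{eq:t}
(1+t)^q=1+q^2t.
\end{equation}
Write $N_{1,n}(q)=\#\M_{1,n}(\F_q)$, and put
\[
\alpha=\frac{t(qt-2)}{2(q+1)},\qquad
\beta=\frac{(1+t)^{q+1}-1}{2(q+1)},\qquad
\lambda=\sum_{n\geq1}N_{1,n}(q)\frac{t^n}{n!}.
\]
The last sum is finite, by Hasse's bound. For $\theta>0$, let $\Mb_g^{\theta}\subset\Mb_g$ be the locus of curves all of whose geometric components have geometric genus at most $g^\theta$. A random curve $X$ is always chosen with probability proportional to $1/\#\Aut(X)$. Its geometric genus is the sum of the geometric genera of its geometric components.

\begin{thm}\label{thm:asymp}
Fix $q$ and $0<\theta<1/2$. As $g\to\infty$,
\begin{equation}\label{eq:asymp}
\#\Mb_g^{\theta}(\F_q)\sim
\frac{\exp(\lambda+\beta+\beta^2)}{2\pi}\sqrt{\frac{1+t}{qt-1}}\cdot\frac{(g-2)!}{\alpha^{\,g-1}}.
\end{equation}
For a random $X\in\Mb_g^\theta(\F_q)$, we have
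\[
\frac{\#X(\F_q)}{g}\longrightarrow\frac{2(q+1)}{qt-2}
\]
in probability and in mean. The geometric genus of $X$ converges in distribution to a Poisson variable of mean $\lambda$.
\end{thm}

To remove the restriction on the components, we need to know that smooth curves are not too numerous. Define
\[
\nu(q)=\limsup_{g\to\infty}\frac{\log N_g(q)}{g\log g}.
\]
Unconditionally, $0\leq\nu(q)\leq2$; see Lemma~\ref{lem:betti}. The prediction \eqref{eq:heur}, or any exponential upper bound, gives $\nu(q)=0$.

\begin{thm}\label{thm:conditional}
If $\nu(q)<1$ and $\nu(q^2)<2$, then all conclusions of Theorem~\ref{thm:asymp} hold with $\Mb_g$ in place of $\Mb_g^\theta$.
\end{thm}

\noindent The hypothesis is close to necessary, since \eqref{eq:asymp} for $\Mb_g$ forces $\nu(q)\leq1$.

\begin{example}
For $q=2$ we have $t=2$, $\alpha=2/3$, and $\beta=13/3$. The nonzero values of $N_{1,n}(2)$ are $2,4,7,9,6$, so $\lambda=434/15$. The right side of \eqref{eq:asymp} is
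\[
\frac{\exp(2342/45)}{2\pi}\,(g-2)!\,(3/2)^{g-1},
\]
and a random curve has about $3g$ rational points.
\end{example}

\subsection{Irreducible curves and Ihara's constant}
The exponent in Theorem~\ref{thm:irr} is tied to Ihara's constant $A(q)$, the limit superior of $\#Y(\F_q)/g(Y)$ over smooth curves $Y/\F_q$ with $g(Y)\to\infty$.

\begin{thm}\label{thm:ihara}
Write $A=A(q)$ and $\nu=\nu(q)$. If $A\geq2$, then
\[
\frac{A}{A+2}\leq\limsup_{g\to\infty}\frac{\log I_g(q)}{g\log g}\leq\max\Big\{\nu,\frac{A+2\nu}{A+2}\Big\}.
\]
Suppose that $q=p^2$ for a prime $p\geq5$, and that $\nu=0$. Then $\log I_g(q)\sim\frac{p-1}{p+1}\,g\log g$, and the normalization $Y$ of a random curve in $\Mirr_g(\F_q)$ satisfies
\[
\frac{g(Y)}{g}\longrightarrow\frac2{p+1}\qquad\text{and}\qquad\frac{\#Y(\F_q)}{g(Y)}\longrightarrow p-1
\]
in probability.
\end{thm}

\noindent Thus, if the heuristic is correct for smooth curves over $\F_{p^2}$, almost every irreducible nodal curve has a normalization that asymptotically attains the Drinfeld--Vl\u{a}du\c{t} bound.

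\begin{rem}
The main problem in this subject is to prove or disprove \eqref{eq:heur}, and we do not solve it. We do not even decide whether $N_g(q)$ grows exponentially. The heuristic of \cite{AEKWZ} is stated only for $\M_{g,n}$ with $n$ fixed, and our results do not contradict it. Theorem~\ref{thm:conditional} and the second half of Theorem~\ref{thm:ihara} depend on unproved bounds for $\nu$. All other results are unconditional.
\end{rem}

\begin{rem}
The closest precedent for Theorem~\ref{thm:irr} is due to Lipnowski and Tsimerman \cite{LT}. They showed that moduli spaces of principally polarized abelian varieties can have far more points than their dimension suggests, because a power of an elliptic curve has very many polarizations. Here that role is played by a smooth curve with many rational points, which can be glued to itself in very many ways. The existence of such curves in every genus \cite{EHKPWZ} is the essential input for our lower bounds, and the deductions from it are short.

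The proof of Theorem~\ref{thm:stable} follows \cite[Section~5]{AEKWZ}; see \cite{EG} for related results on the stable homology of partial compactifications. In Section~\ref{sec:asymp} we use the pairing model for graphs \cite{BC}, in a form close to the Getzler--Kapranov formula \cite{GK}. The genus zero series and equation \eqref{eq:t} come from work of Getzler and Manin \cite{Getzler,Manin}, and Lemma~\ref{lem:T} is a graph sum asymptotic of a standard kind, cf.\ \cite{Borinsky}.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects counting estimates and known results on curves with many points. We prove Theorem~\ref{thm:stable} in Section~\ref{sec:stable}, and Theorems~\ref{thm:irr}, \ref{thm:failure}, and \ref{thm:ihara} in Section~\ref{sec:irr}. Section~\ref{sec:asymp} contains the proofs of Theorems~\ref{thm:asymp} and~\ref{thm:conditional}.

\section{Preliminaries on masses and gluing}\label{sec:prelim}

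The \emph{mass} of a groupoid is the sum of $1/\#\Aut$ over its isomorphism classes. For a Deligne--Mumford stack $\mathcal X$, we write $\#\mathcal X(\F_q)$ for the mass of $\mathcal X(\F_q)$. The $\F_q$-forms of a given stable curve have total mass one, so $N_g(q)=\#\M_g(\F_q)$ and $I_g(q)=\#\Mirr_g(\F_q)$. We set $N_0(q)=1$ and $N_1(q)=q$. Then for every $h\geq0$, the smooth projective geometrically connected curves of genus $h$ over $\F_q$ have mass at most $N_h(q)$.

Cohomology has rational or $\ell$-adic coefficients. The stacks $\M_{h,n}$ and $\Mirr_g$ are unions of strata of relative normal crossings pairs that are smooth and proper over $\Z$, so their Betti numbers are the same in all characteristics. The letter $C$ denotes an absolute constant, and $K$ a constant that may depend on $q$ and on other fixed parameters. Both may change from line to line.

\subsection{Upper bounds}
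The first lemma refines the Betti number bound of \cite{dJK}.

\begin{lem}\label{lem:betti}
If $n\geq1$ and $\chi=2h-2+n>0$, then $\dim H^*(\M_{h,n})\leq C^\chi\chi!\,n!$. Moreover, $\dim H^*(\M_h)\leq C^h(2h)!$ for $h\geq2$, and
\begin{equation}\label{eq:Nh}
N_h(q)\leq C^hh^{2(h-1)}q^{3h}\qquad\text{for all $h\geq1$ and all $q$.}
\end{equation}
\end{lem}

\begin{proof}
The space $\M_{h,n}\times\mathbb R_{>0}^n$ is a union of open orbicells, indexed by connected ribbon graphs of genus $h$ with $n$ labeled faces and all valences at least three \cite{Harer86,Kontsevich}. Each orbicell contributes at most one dimension to the compactly supported cohomology, so by Poincar\'e duality it suffices to count these graphs.

A graph with $v$ vertices and $e$ edges has $e-v=\chi$ and $e\leq3\chi$. Forgetting the face labels, the mass of such graphs is at most
\[
\frac{(2e-1)!!}{v!}\,[x^{2e}]\Big(\sum_{j\geq3}\frac{x^j}{j}\Big)^v\leq\frac{2^ee!}{v!}\,4^e\leq16^e\chi!.
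\]
The automorphism group of a connected ribbon graph acts freely on the $2e$ half-edges. Multiplying by $2e\cdot n!$ and summing over $e$ gives the first bound. The second follows because $H^*(\M_h)$ injects into $H^*(\M_{h,1})$. For $h\geq2$, the trace formula \cite{Behrend} and Deligne's bounds \cite{Deligne} now give \eqref{eq:Nh}. The case $h=1$ is clear.
\end{proof}

\begin{lem}\label{lem:divisors}
A smooth projective geometrically connected curve of genus $h$ over $\F_q$ has at most $q^{3h+n+1}$ effective divisors of degree $n$.
\end{lem}

\begin{proof}
There are at most $(1+\sqrt q)^{2h}\leq q^{3h}$ divisor classes of degree $n$. Each contains at most $q^{n+1}$ effective divisors.
\end{proof}

\subsection{Gluings}
Let $D$ be a finite reduced scheme over $\F_q$. A \emph{gluing} of $D$ is a fixed-point-free involution of $D(\overline\F_q)$ that commutes with Frobenius. Normalization is an equivalence between the groupoid of projective nodal curves over $\F_q$, connected or not, and the groupoid of triples $(Y,D,\iota)$, where $Y$ is a smooth projective curve, $D\subset Y$ is a reduced divisor, and $\iota$ is a gluing of $D$. We call the points of $D$ \emph{special}.

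\begin{lem}\label{lem:gluings}
If $D$ has degree $w$ and consists of $c$ closed points, then it has at most $4^wc^{c/2}$ gluings.
\end{lem}

\begin{proof}
A gluing induces an involution of the set of closed points, and there are
\[
\sum_j\binom c{2j}(2j-1)!!\leq2^cc^{c/2}
\]
such involutions. Given this involution, the gluing is determined by the image of one geometric point over each closed point. The number of choices is at most the product of the degrees of the closed points, which is at most $2^w$.
\end{proof}

\subsection{Curves with many points}
We use the following results of Elkies, Howe, Kresch, Poonen, Wetherell, and Zieve, which build on Serre's class field towers.

\begin{thm}[\cite{EHKPWZ}]\label{thm:many}
There is an absolute constant $c_0>0$ with the following properties.
\begin{enumerate}
\item For every $q$ and $h$, some smooth curve of genus $h$ over $\F_q$ has at least $c_0h\log q$ rational points.
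\item For every $q$ and $\ell$, and all sufficiently large $h$, there is a smooth curve of genus $h$ over $\F_q$ whose Jacobian has a subgroup of rational points isomorphic to $(\Z/\ell)^r$ with $r>c_0h/\ell$.
\end{enumerate}
\end{thm}

For distinct primes $p$ and $\ell$, the modular curve $X_0(\ell)$ has genus between $(\ell-13)/12$ and $(\ell+1)/12$, and at least $(p-1)(\ell+1)/12$ points over $\F_{p^2}$ \cite{Ihara,TVZ}. By the prime number theorem, as $x\to\infty$ there is therefore a curve $Y/\F_{p^2}$ of genus $h$ with
\begin{equation}\label{eq:modular}
x\leq h\leq(1+o(1))x\qquad\text{and}\qquad\#Y(\F_{p^2})\geq(p-1)h,
\end{equation}
uniformly in $p$. Together with the bound of \cite{DV}, this gives $A(p^2)=p-1$. Finally, a smooth curve of genus $h\geq2$, in any characteristic, has at most $Ch^4$ automorphisms \cite{Stichtenoth}.

\section{The stable cohomology of \texorpdfstring{$\Mirr_g$}{the space of irreducible curves}}\label{sec:stable}

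By the theorems of Harer and of Madsen and Weiss \cite{Harer85,MW}, in the form recalled in \cite[Section~2]{AEKWZ}, the map
\begin{equation}\label{eq:MW}
\Q[\kappa_1,\kappa_2,\ldots,\psi_1,\ldots,\psi_n]\longrightarrow H^*(\M_{h,n})
\end{equation}
is an isomorphism in degrees at most $(2h-2)/3$, for every $n$.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $U_k\subset\Mirr_g$ be the open substack of curves with at most $k$ nodes. For $k\geq1$, the complement of $U_{k-1}$ in $U_k$ is
\[
S_k=[\M_{g-k,2k}/(\bS_2\wr\bS_k)],
\]
which is smooth of codimension $k$. Put $S_0=U_0=\M_g$. We have Gysin sequences
\[
H^{i-1}(U_{k-1})\to H^{i-2k}(S_k)(-k)\to H^i(U_k)\to H^i(U_{k-1})\to H^{i+1-2k}(S_k)(-k).
\]
If $i\leq(2g-2)/3$ and $k\geq1$, then $i+1-2k\leq(2(g-k)-2)/3$. So both groups attached to $S_k$ are computed by \eqref{eq:MW}, and they vanish in odd degrees. By induction on $k$, we have $H^i(U_k)=0$ for odd $i$ in this range, and for even $i$ the three middle terms form a short exact sequence. Hence $H^i(\Mirr_g)$ is spanned by classes of decorated strata, and its dimension is $\sum_k\dim H^{i-2k}(S_k)$.

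In the stable range,
\[
H^*(S_k)=\Q[\kappa_1,\kappa_2,\ldots]\otimes\Sym^k\big(\Q[\psi,\psi']^{\bS_2}\big).
\]
A node decorated by a symmetric polynomial of degree $m-1$ in $\psi,\psi'$ contributes $m$ to the codimension, and these polynomials form a space of dimension $\lceil m/2\rceil$. Summing over $k$ gives the series $\Pi$.

By Lemma~\ref{lem:betti}, the total Betti number of $\Mirr_g$ is at most $C^gg^{4g}$. By Poincar\'e duality and the trace formula, $q^{3-3g}I_g(q)$ is the alternating sum of the traces of the inverse of geometric Frobenius on the groups $H^i(\Mirr_g)$. The eigenvalues in degree $i$ have absolute value at most $q^{-i/2}$, and they equal $q^{-i/2}$ on tautological classes. Therefore
\[
\Big|q^{3-3g}I_g(q)-\sum_{m\leq(g-1)/3}a_mq^{-m}\Big|\leq C^gg^{4g}q^{-(g-1)/3}.
\]
The omitted terms of $\Pi(q^{-1})$ have sum at most $\Pi(1/2)(2/q)^{(g-1)/3}$. Since $\frac13-\frac4{25}>\frac16$, both errors are $O(q^{-g/6})$ when $g$ is large and $q\geq g^{25}$.
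\end{proof}

\section{Counting irreducible curves}\label{sec:irr}

Let $Y/\F_q$ be a smooth projective geometrically connected curve of genus $h\leq g$, with $N$ rational points. Put $k=g-h$. Let $P_k(Y)$ be the number of pairs $(D,\iota)$, where $D\subset Y$ is a reduced divisor of degree $2k$ and $\iota$ is a gluing of $D$. The curves in $\Mirr_g(\F_q)$ whose normalization is isomorphic to $Y$ have mass $P_k(Y)/\#\Aut(Y)$.

\begin{lem}\label{lem:Pk}
We have
\begin{equation}\label{eq:upper}
P_k(Y)\leq K^g\,g^{(k+\min\{k,N/2\})/2}.
\end{equation}
If $h\geq2$ and $N\geq2k>0$, then
\begin{equation}\label{eq:lower}
\frac{P_k(Y)}{\#\Aut(Y)}\geq\frac1{Cg^4}\Big(\frac{N^2}{15k}\Big)^k.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:divisors}, there are at most $K^g$ choices of $D$. If $D$ has $r\leq\min\{2k,N\}$ rational points, then it has at most $r+(2k-r)/2=k+r/2$ closed points. So Lemma~\ref{lem:gluings} gives \eqref{eq:upper}.

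For \eqref{eq:lower}, count only those $D$ that consist of rational points. This gives
\[
P_k(Y)\geq\frac{N!}{(N-2k)!\,2^kk!}\geq\frac{N^{2k}\exp(-2k)}{(2k)^k}\geq\Big(\frac{N^2}{15k}\Big)^k,
\]
and $\#\Aut(Y)\leq Cg^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
By \eqref{eq:Nh} and \eqref{eq:upper},
\[
I_g(q)\leq K^g\sum_{h\leq g}g^{2h}g^{g-h}\leq K^gg^{2g}.
\]
For the lower bound we allow any $q\leq g$. Put $a=c_0\log q$ and $h=\lceil2g/(a+2)\rceil$. Then $h\geq2$ for large $g$, and $k=g-h$ satisfies $ag/(a+2)-1\leq k\leq ah/2$. Theorem~\ref{thm:many}(1) provides a curve of genus $h$ with $N\geq2k$. Since $k\log k\geq k\log g-g$, inequality \eqref{eq:lower} gives
\begin{equation}\label{eq:uniform}
\log I_g(q)\geq\frac{a}{a+2}\,g\log g-Cg.
\end{equation}
As $a\geq c_0\log2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
(1) We may assume that $\epsilon<1/3$. If $q$ is bounded in terms of $\epsilon$, the claim follows from Theorem~\ref{thm:irr}. So we may also assume that $q$ is large.

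Suppose that $q\leq g^{1/3-\epsilon}$. Then $a/(a+2)\geq1-\epsilon$ in \eqref{eq:uniform}, and so
\[
\log I_g(q)-3g\log q\geq2\epsilon g\log g-Cg.
\]
Suppose instead that $q=p^2\leq g^{1/2-\epsilon}$. By \eqref{eq:modular}, choose $Y$ with $\epsilon g/4\leq h\leq\epsilon g/2$ and $N\geq(p-1)h$. Since $p$ is large, $N\geq2g$. Then \eqref{eq:lower} gives
\[
\log I_g(q)\geq(1-\epsilon/2)\,g\log(qg)-O_\epsilon(g).
\]
We have $3\log q+2\epsilon\log g\leq\log(qg)\leq\frac32\log g$. Hence $\log I_g(q)\geq3g\log q+\epsilon g\log g$ for large $g$.

(2) Let $k$ be the stated number of nodes, and take $Y$ of genus $g-k$ from Theorem~\ref{thm:many}(1). Since $k=o(g)$, we have $N\geq2k$ and $N^2/(15k)\geq2g$ for large $g$. Also $2^k\geq Cg^4$. So the right side of \eqref{eq:lower} is at least $g^k\geq q^{(3+\epsilon)g}$.

(3) Take $Y$ of genus $g$ from Theorem~\ref{thm:many}(2). The Weil pairing on the rational subgroup $(\Z/\ell)^r$ is alternating, so there is an isotropic subspace of dimension $s\geq r/2>c_0g/(2\ell)$. If $s\geq k$, this subspace contains at least $\ell^{k(s-1)}$ linearly independent $k$-tuples. Thus
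\[
\#\M_g(\ell,k)(\F_q)\geq\frac{\ell^{k(s-1)}}{Cg^4}.
\]
It suffices to choose $k$ with $kc_0\log\ell>8\ell\log q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ihara}]
Take curves with $h\to\infty$ and $N/h\to A$, and put $k=\lfloor N/2\rfloor$ and $g=h+k$. Then $k/g\to A/(A+2)$, and \eqref{eq:lower} gives the first inequality.

For the second, note that $N_h(q)\leq g^{\nu h+o(g)}$ and $N\leq Ah+o(g)$, uniformly for $h\leq g$. By \eqref{eq:upper}, the curves whose normalization has given invariants $(h,N)$ have mass at most
\begin{equation}\label{eq:Phi}
g^{(\Phi(h/g,\,N/g)+o(1))g},\qquad\text{where}\quad\Phi(x,y)=\nu x+\tfrac12\big(1-x+\min\{1-x,y/2\}\big).
\end{equation}
There are $O(g^2)$ pairs $(h,N)$, so it remains to maximize $\Phi$ on the triangle $0\leq x\leq1$, $0\leq y\leq Ax$. The function $\Phi$ is nondecreasing in $y$. On the edge $y=Ax$ it is piecewise linear, with one break at $x_0=2/(A+2)$. Its values at $x=0$, $x_0$, and $1$ are
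\[
\frac12,\qquad\frac{A+2\nu}{A+2},\qquad\nu.
\]
Since $A\geq2$, the first value is at most the second. This proves the upper bound.

Now let $q=p^2$ with $p\geq5$, so that $A=p-1>2$, and assume $\nu=0$. Apply \eqref{eq:modular} with $x=2g/(p+1)$. The resulting curve has $N\geq2(g-h)$, so \eqref{eq:lower} gives
\[
\log I_g(q)\geq\Big(\frac{p-1}{p+1}-o(1)\Big)g\log g
\]
as $g\to\infty$ through all integers. This matches the upper bound. In this case, $\Phi$ attains its maximum on the triangle only at $(x_0,Ax_0)$. By \eqref{eq:Phi}, the curves for which $(h/g,N/g)$ lies outside a fixed neighborhood of that point have mass $o(I_g(q))$. This gives both limits.
\end{proof}

\section{Asymptotics for stable curves}\label{sec:asymp}

We prove Theorems~\ref{thm:asymp} and~\ref{thm:conditional} together. Fix $q$ and put $u=g-1$. Until the final step, a stable curve is allowed to be geometrically disconnected, and we count stable curves $X$ with $\chi(\mathcal O_X)=-u$. We divide the normalization into the lines whose special points are all rational, which can be counted exactly, and a remainder. The main point is that the remainder stays bounded in probability.

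\subsection{Pieces and defects}
A \emph{piece} is a pair $P=(Y,E)$, where $Y$ is a connected smooth projective curve over $\F_q$ and $E\subset Y$ is a reduced divisor, subject to the stability condition below. Let $\F_{q^m}$ be the field of constants of $Y$, let $h$ be the genus of $Y$ over that field, and let $n$ be the degree of $E$ over that field. We require that
\[
\sigma(P):=m(2h-2+n)>0.
\]
Let $r(P)$ be the number of $\F_q$-points of $E$. Let $c(P)$ be the number of its other closed points, and $w(P)=mn-r(P)$ their total degree over $\F_q$. Note that $c(P)\leq w(P)/2$, and that $r(P)=0$ if $m\geq2$. The \emph{defect} of $P$ is
\[
\delta(P)=m(h-1)+\tfrac12w(P)\in\tfrac12\Z.
\]

A piece is \emph{plain} if $m=1$, $h=0$, and $w=0$. Every other piece has $\delta\geq0$. Indeed, this is clear if $h\geq1$. If $h=0$ and $m=1$ then $w\geq2$, and if $h=0$ and $m\geq2$ then $\delta=m(n-2)/2>0$. The pieces of defect zero are of two kinds:
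\begin{itemize}
\item \emph{elliptic} pieces, with $m=1$, $h=1$, and $w=0$;
\item \emph{quadratic} pieces, with $m=1$, $h=0$, and $w=2$.
\end{itemize}

The normalization of a stable curve $X$, with its special points, is a disjoint union of pieces. The \emph{remainder} $R$ of $X$ is the union of the pieces that are not plain, together with the gluing of their non-rational special points. Write $r(R)$ and $d(R)$ for the sums of $r(P)$ and $\delta(P)$ over the pieces of $R$.

Suppose that $X$ has $v$ plain pieces and $2e$ rational special points in all. Then
\[
u=e-v+d(R).
\]
Since $2e\geq3v$, the defect $d(R)$ is an integer with $0\leq d(R)\leq u$.

A plain piece is $\PP^1$ with a set of at least three rational points. So the generating function for the masses of plain pieces is
\[
f(x)=\frac1{q^3-q}\sum_{j\geq3}\binom{q+1}{j}x^j.
\]
A curve is obtained from its remainder by adding plain pieces and then pairing all the rational special points. Hence the stable curves with remainder isomorphic to $R$ have mass
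\begin{equation}\label{eq:massR}
\frac{T(u-d(R),r(R))}{\#\Aut(R)},\qquad\text{where}\quad
T(k,r)=\sum_{v\geq0}\frac{(2k+2v-1)!!}{v!}\,[x^{2k+2v-r}]f(x)^v.
\end{equation}

\subsection{The sum over plain pieces}
We have
\[
f'(x)=\frac{(1+x)^q-1-qx}{q(q-1)}.
\]
The polynomial $f'(x)/x$ has nonnegative coefficients and no constant term. So $f'(x)=x$ has exactly one positive solution, and this equation is \eqref{eq:t}. Substituting \eqref{eq:t}, we find
\begin{equation}\label{eq:values}
f(t)=\frac{t+t^2/2}{q+1},\qquad\frac{t^2}2-f(t)=\alpha,\qquad f''(t)-1=\frac{qt-1}{1+t}.
\end{equation}
Put $\phi(x)=2f(x)/x^2$. Since $3f(t)\leq tf'(t)=t^2$, we have $\phi(t)\leq2/3$. Also $1-\phi(t)=2\alpha/t^2$, so $\alpha>0$.

\begin{lem}\label{lem:T}
For fixed $r$ and $k\to\infty$,
\begin{equation}\label{eq:Tasymp}
T(k,r)\sim\frac1{2\pi}\sqrt{\frac{1+t}{qt-1}}\;t^r\alpha^{-k}(k-1)!.
\end{equation}
For all $k,r\geq0$,
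\begin{equation}\label{eq:Tbound}
T(k,r)\leq K\,t^r\alpha^{-k}\frac{k!}{k+1}.
\end{equation}
Finally, fix $r$ and give each $v$ probability proportional to its term in $T(k,r)$. Then $v/k\to f(t)/\alpha$ in probability as $k\to\infty$.
\end{lem}

\begin{proof}
We have $(2k+2v-1)!!=(2k-1)!!\,2^v\prod_{i=0}^{v-1}(k+\frac12+i)$. The binomial series therefore gives
\begin{equation}\label{eq:closed}
\sum_{v\geq0}z^v\,\frac{(2k+2v-1)!!}{v!}\,[x^{2k+2v-r}]f(x)^v=(2k-1)!!\,[x^{2k-r}]\big(1-z\phi(x)\big)^{-k-1/2}.
\end{equation}
The series $G(x)=(1-\phi(x))^{-1/2}$ has nonnegative coefficients, its first two coefficients are positive, and its radius of convergence exceeds $t$. Let $\xi$ be a random variable with probability generating function $G(tx)/G(t)$. We compute
\[
\frac{xG'(x)}{G(x)}=1-\frac{1-f'(x)/x}{1-\phi(x)}.
\]
Evaluating this function and its image under $x\frac{d}{dx}$ at $x=t$, we see that $\xi$ has mean $1$ and variance $(f''(t)-1)G(t)^2$.

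Let $\Sigma_k$ be a sum of $2k+1$ independent copies of $\xi$. Since $G(t)^2=t^2/(2\alpha)$, equation \eqref{eq:closed} with $z=1$ says that
\[
T(k,r)=\frac{\Gamma(k+\frac12)}{\sqrt\pi}\,\alpha^{-k}\,t^r\,G(t)\,\Prob(\Sigma_k=2k-r).
\]
By the local limit theorem \cite[\S49]{GnK}, the probability is at most $K/\sqrt{k+1}$ for all $k$ and $r$. For fixed $r$ it is asymptotic to $\big(4\pi k(f''(t)-1)G(t)^2\big)^{-1/2}$. Together with \eqref{eq:values}, this proves \eqref{eq:Tasymp} and \eqref{eq:Tbound}.

For $0<z<1/\phi(t)$, bound the coefficient in \eqref{eq:closed} by evaluating the series at $x=t$. For fixed $r$ and large $k$, this shows that the expectation of $z^v$ is at most
\[
K\sqrt k\,\Big(\frac{1-\phi(t)}{1-z\phi(t)}\Big)^{k+1/2}.
\]
The fraction in parentheses equals $1$ at $z=1$, and its derivative there is $\phi(t)/(1-\phi(t))=f(t)/\alpha$. Markov's inequality, applied with $z$ slightly larger and slightly smaller than $1$, gives the last claim.
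\end{proof}

\subsection{The sum over remainders}
In the setting of Theorem~\ref{thm:asymp}, call a piece \emph{allowed} if $h\leq g^\theta$. In the setting of Theorem~\ref{thm:conditional}, call it allowed if $h\leq g$, which is no restriction on the curves being counted. In both settings there is $0<\epsilon\leq1/3$, independent of $g$, such that every allowed piece with $h\geq1$ satisfies
\begin{equation}\label{eq:star}
N_h(q^m)\leq K^{mh}\,g^{(1-\epsilon)m(h-1)}.
\end{equation}
In the first setting, this follows from \eqref{eq:Nh} because $2\theta<1$. In the second, it follows from \eqref{eq:Nh} for $m\geq3$, and from the hypothesis $\nu(q^m)<m$ for $m=1,2$. The two settings are treated identically from now on.

For $0\leq d\leq u$, put
\[
W_d=\sum_{d(R)=d}\frac{t^{r(R)}}{\#\Aut(R)}.
\]
The sum is over all isomorphism classes of finite unions $R$ of allowed, non-plain pieces, equipped with a gluing of the non-rational special points.

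\begin{prop}\label{prop:W}
We have $W_0=\exp(\lambda+\beta+\beta^2)$, and $W_d\leq K^dg^{(1-\epsilon)d}$ for $1\leq d\leq u$.
\end{prop}

\begin{proof}
Weight each piece $P$ by $t^{r(P)}$. The elliptic pieces then have total mass $\lambda$. A quadratic piece is $\PP^1$ with one closed point of degree two and a nonempty set of rational points. So the quadratic pieces have total mass
\[
\frac{(q^2-q)/2}{q^3-q}\big((1+t)^{q+1}-1\big)=\beta.
\]
A closed point of degree two can be glued to itself in one way, or to another such point in two ways. Hence
\begin{equation}\label{eq:W0}
W_0=\exp(\lambda)\exp(\beta+\beta^2),
\end{equation}
where the term $\lambda^j/j!$ of the first factor accounts for the remainders with $j$ elliptic pieces.

Now let $1\leq d\leq u$. Consider an allowed piece $P$ of defect $\delta\geq1/2$. We have $\sigma=2\delta+r$. If $r>0$ then $m=1$ and $h\leq\delta+1$, and Weil's bound gives $r\leq q+1+2h\sqrt q$. Therefore $\sigma\leq K\delta$. The quantities $m$, $mh$, $mn$, $r$, $w$, and $c$ are all at most $3\sigma$, so they are all at most $K\delta$.

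Write $x^+=\max\{x,0\}$. We claim that
\begin{equation}\label{eq:key}
(c/2-1)^++(1-\epsilon)m(h-1)^+\leq(1-\epsilon)\delta.
\end{equation}
If $h\geq1$, this holds because $c/2\leq w/4\leq(1-\epsilon)w/2$. If $h=0$ and $m=1$, then $c/2-1\leq w/4-1\leq\delta/2$. If $h=0$ and $m\geq2$, then $c\leq n$, and so $c/2-1\leq\delta/m\leq\delta/2$. This proves the claim.

By Lemma~\ref{lem:divisors}, the pieces with given $(m,h,n)$ have mass at most $N_h(q^m)q^{m(3h+n+1)}$. At most $K^\delta$ triples $(m,h,n)$ occur among the pieces of defect $\delta$. Since $d\leq g$, we have $d^{c/2}\leq d\cdot g^{(c/2-1)^+}$. Combining these facts with \eqref{eq:star} and \eqref{eq:key}, we obtain
\begin{equation}\label{eq:Mdelta}
M(\delta):=\sum_{\delta(P)=\delta}\frac{d^{c(P)/2}}{\#\Aut(P)}\leq d\,K^\delta g^{(1-\epsilon)\delta},
\end{equation}
where the sum is over allowed pieces.

Consider a union of elliptic pieces, $a$ quadratic pieces, and pieces $P_1,\ldots,P_s$ whose defects are positive and add up to $d$. Put $c'=\sum c(P_i)$ and $w'=\sum w(P_i)$. Both are at most $Kd$. By Lemma~\ref{lem:gluings} and the inequality $(x+y)^{x+y}\leq2^{x+y}x^xy^y$, the number of gluings of the non-rational special points is at most
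\[
4^{2a+w'}(a+c')^{(a+c')/2}\leq K^{a+d}\,a^{a/2}\,d^{c'/2}.
\]
Also $\prod_it^{r(P_i)}\leq K^d$. It follows that
\[
W_d\leq K^d\exp(\lambda)\Big(\sum_{a\geq0}\frac{(K\beta)^aa^{a/2}}{a!}\Big)\sum_{s\geq1}\frac1{s!}\sum_{\delta_1+\cdots+\delta_s=d}\ \prod_{i=1}^sM(\delta_i).
\]
The sum over $a$ converges to a constant. For each $s$, there are at most $4^d$ ways to write $d$ as an ordered sum of $s$ positive half-integers. So by \eqref{eq:Mdelta},
\[
W_d\leq K^dg^{(1-\epsilon)d}\sum_{s\geq1}\frac{d^s}{s!}\leq K^dg^{(1-\epsilon)d}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm:asymp} and~\ref{thm:conditional}}
Let $Z_u^0$ be the mass of the stable curves with $\chi(\mathcal O_X)=-u$ whose remainder has defect zero. Let $Z_u^+$ be the mass of those whose pieces are allowed and whose remainder has positive defect. Put
\[
L_u=\frac1{2\pi}\sqrt{\frac{1+t}{qt-1}}\;\alpha^{-u}(u-1)!.
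\]
By \eqref{eq:massR} and \eqref{eq:Tasymp}, the curves with a fixed remainder $R$ of defect zero have mass asymptotic to $L_ut^{r(R)}/\#\Aut(R)$. The bound \eqref{eq:Tbound} and the finiteness of $W_0$ allow us to sum over $R$ by dominated convergence. Thus
\begin{equation}\label{eq:Z0}
Z_u^0\sim W_0L_u.
\end{equation}

Next, we show that positive defects are negligible. For $1\leq d\leq u$, we have $(u-d)!/u!\leq(3/u)^d$ and $u/(u-d+1)\leq d$. By \eqref{eq:massR}, \eqref{eq:Tbound}, and Proposition~\ref{prop:W},
\[
\frac{Z_u^+}{L_u}\leq K\sum_{d=1}^uW_d\,\alpha^d\,\frac{(u-d)!}{u!}\cdot\frac{u}{u-d+1}\leq\sum_{d\geq1}(Kg^{-\epsilon})^d\longrightarrow0.
\]

Finally, we discard the disconnected curves. If the remainder has defect zero, then every geometric component is defined over $\F_q$. Such a curve, if geometrically disconnected, is a disjoint union of two nonempty stable curves of defect zero over $\F_q$. By \eqref{eq:Z0}, these curves have mass at most
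\[
\sum_{j=1}^{u-1}Z_j^0Z_{u-j}^0\leq K\alpha^{-u}\sum_{j=1}^{u-1}(j-1)!\,(u-j-1)!\leq K\alpha^{-u}(u-2)!=o(L_u).
\]
The geometrically connected curves with allowed pieces therefore have mass asymptotic to $W_0L_{g-1}$. This is \eqref{eq:asymp}.

The same estimates show that the remainder of a random curve converges in distribution. In the limit it has defect zero, and it equals $R$ with probability $t^{r(R)}/(W_0\#\Aut(R))$. The geometric genus is then the number of elliptic pieces, which by \eqref{eq:W0} is Poisson with mean $\lambda$.

It remains to count points. Fix a remainder $R$ of defect zero. A curve with this remainder and $v$ plain pieces has $e=u+v$ nodes with rational branches, so
\[
\#X(\F_q)=(q+1)v-e+O_R(1)=qv-u+O_R(1).
\]
By Lemma~\ref{lem:T} and \eqref{eq:values}, the ratio $\#X(\F_q)/u$ converges in probability to
\[
\frac{qf(t)}\alpha-1=\frac{(q+1)f(t)-t^2/2}{\alpha}=\frac t\alpha=\frac{2(q+1)}{qt-2}.
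\]
This limit does not depend on $R$. Since the remainder converges in distribution and the disconnected curves are negligible, the convergence holds for a random connected curve as well. By Weil's bound, every stable curve of genus $g$ has at most $Kg$ rational points, so it also holds in mean.\qed

\end{document}
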